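\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wo}{W_0^{1,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The Payne conjecture for the $p$-Laplacian fails\\ in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the Payne nodal line conjecture for the $p$-Laplacian in simply connected planar domains. There is $p_0<3$ such that for every $p>p_0$ one can find a bounded, strictly star-shaped planar domain with real-analytic boundary in which the nodal set of every second Dirichlet eigenfunction stays away from the boundary. The same holds for least energy sign-changing solutions of $-\Delta_p u=|u|^{q-2}u$ with $q>p$ close to $p$. Thus the recent theorem of Chen, Long and Zhang for $p=2$ does not extend to all $p$. The proof is based on the remainder term in the Picone identity. For $p\le 3$ it also uses the fact that $p$-harmonic functions can be controlled from boundary sets of arbitrarily small length.
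\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and let $p>1$. We study the Dirichlet problem
\begin{equation}\label{D}
\tag{$\mathcal{D}$}
\left\{
\begin{aligned}
-\Delta_p u &= f(u) &&\text{in } \Omega,\\
u &= 0 &&\text{on } \partial\Omega,
\end{aligned}
\right.
\end{equation}
with $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, understood in the weak sense. We write $u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$, and denote the Rayleigh quotient by
$$
J(u):=\frac{\int|\nabla u|^p\,dx}{\int|u|^p\,dx}.
$$
Its minimum over $\Wo(\Omega)\setminus\{0\}$ is the first eigenvalue $\lambda_1(\Omega)$. Two nonlinearities will be treated.

\begin{enumerate}
\item[I.] The \textit{superlinear} one, $f(u)=|u|^{q-2}u$ with a subcritical $q>p$. (If $p\ge2$, every $q>p$ is subcritical.) Here a \textit{least energy nodal solution} is a minimizer of
$$
E[u]:=\frac1p\int_\Omega|\nabla u|^p\,dx-\frac1q\int_\Omega|u|^q\,dx
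$$
over the nodal Nehari set
$$
\mathcal{M}(\Omega):=\Bigl\{u\in\Wo(\Omega):\ u^\pm\not\equiv0,\ \int_\Omega|\nabla u^\pm|^p\,dx=\int_\Omega|u^\pm|^q\,dx\Bigr\}.
$$
Minimizers exist and solve \eqref{D}, see \cite{CCN} and the references in \cite{BK}.

\item[II.] The \textit{resonant} one, $f(u)=\lambda_2(\Omega)|u|^{p-2}u$, where $\lambda_2(\Omega)>\lambda_1(\Omega)$ is the second eigenvalue of the Dirichlet $p$-Laplacian. It is given by (see \cite[Lemma~1.1]{Bobkov})
\begin{equation}\label{eq:l2}
\lambda_2(\Omega)=\min\bigl\{\max\{J(v^+),J(v^-)\}:\ v\in\Wo(\Omega),\ v^\pm\not\equiv0\bigr\}.
\end{equation}
In this case a least energy nodal solution means a second eigenfunction.
\end{enumerate}

In both cases such a solution $u$ belongs to $C^1(\Omega)$ and has exactly two nodal domains, see \cite{CCN,CFG} and \cite[Section~1]{BK}. Its \textit{nodal set} is
$$
\mathcal{Z}(u):=\overline{\{x\in\Omega:\ u(x)=0\}},
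$$
and the Payne conjecture for \eqref{D} is the assertion that $\mathcal{Z}(u)$ reaches $\partial\Omega$. Bobkov and Kolonitskii \cite{BK} proved it for all $p>1$ in Steiner symmetric domains, under mild conditions on the boundary. For second eigenfunctions of the Laplacian, Chen, Long and Zhang \cite{CLZ} have recently shown that simple connectivity alone suffices in the plane. Our main result is that it does not suffice for the $p$-Laplacian.

\begin{thm}\label{thm:1}
There exists $p_0\in(2,3)$ with the following property. For every $p>p_0$ there are a number $q_0>p$ and a bounded, strictly star-shaped domain $\Omega\subset\R^2$ with real-analytic boundary such that, if either $f(u)=\lambda_2(\Omega)|u|^{p-2}u$ or $f(u)=|u|^{q-2}u$ with $q\in(p,q_0)$, then every least energy nodal solution $u$ of \eqref{D} satisfies
\begin{equation}\label{eq:closed}
\dist(\mathcal{Z}(u),\partial\Omega)>0.
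\end{equation}
\end{thm}

For $p>3$, and if no smoothness is required, the counterexample is just a disc with radial slits. We identify $\R^2$ with $\mathbb{C}$, denote open discs by $B(x,R)$, and put $B_R:=B(0,R)$.

\begin{thm}\label{thm:2}
Let $p>3$. For every sufficiently large $n$ there exists $R>1$ such that \eqref{eq:closed} holds for all second eigenfunctions in
$$
\Omega=B_R\setminus\bigcup_{j=1}^n\bigl\{te^{2\pi\ii j/n}:\ 1\le t<R\bigr\}.
$$
\end{thm}

In the \textit{resonant} case with $p=2$, the conjecture goes back to \cite[p.~467]{Payne67}. It was confirmed for Steiner symmetric domains in \cite{Payne73,Damascelli}, for planar convex domains in \cite{Melas,Alessandrini}, and for convex domains of any dimension in the recent preprint \cite{Sun}. The first counterexample, due to M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN}, is a planar domain with many holes. The number of holes was lowered to six in \cite{DGH} and to one in \cite{FL}. In dimensions three and higher there are counterexamples as well \cite{Fournais}, even homeomorphic to a ball \cite{Kennedy}. It was suggested in \cite{HHN} that a hole is indispensable in the plane, and this is what is proved in \cite{CLZ}. For $p\ne2$, the method of \cite{BK} was extended to circularly symmetric domains in \cite{Bobkov}. Together with \cite{CLZ}, Theorem~\ref{thm:1} shows that in one and the same analytic star-shaped domain the conjecture can hold for $p=2$ and fail for $p=3$.

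In the \textit{superlinear} case, positive results for $p=2$ were obtained in \cite{AP} for balls and planar annuli, in \cite{GT} for planar convex domains and $q$ close to $2$, and in \cite{GGP} for large $q$. For general $p$ we refer again to \cite{BK}. We know of no earlier simply connected planar counterexample for either type of nonlinearity.

\medskip
Section~\ref{sec:aux} collects estimates for first eigenfunctions and a lemma on boundary sets of small length. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:proof} in three steps. First, we attach to the unit disc many thin sectors of suitably tuned lengths. Second, we show that no second eigenfunction in the resulting domain can vanish on a certain circle close to the unit one. Third, we perturb the domain and the exponents. Section~\ref{sec:disc} comments on the range of $p$ and $q$.

\section{Auxiliary facts}\label{sec:aux}

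From now on $p>2$, so that functions from $W^{1,p}(\R^2)$ are continuous. Extending by zero, for every bounded open set $G$ we have
\begin{equation}\label{eq:W0}
\Wo(G)=\{v\in W^{1,p}(\R^2):\ v=0\text{ in }\R^2\setminus G\}.
\end{equation}
If $G$ is connected, then $\lambda_1(G)$ is simple and has an eigenfunction which is positive in $G$, see \cite{Lindqvist}. By a first eigenfunction we always mean a positive one. It follows that
\begin{equation}\label{eq:mono}
\lambda_1(G')>\lambda_1(G)\quad\text{for every nonempty open }G'\subsetneq G.
\end{equation}

We will use the weak comparison principle: if $v,w\in C(\overline G)\cap W^{1,p}_{\rm loc}(G)$, $-\Delta_pv\le-\Delta_pw$ in $G$, and $v\le w$ on $\partial G$, then $v\le w$ in $G$. Since $\Delta_p|x|=1/|x|$, it has the following consequence. Let $0<r<s\le1$ and $K,M\ge0$. If $-\Delta_p\varphi\le K^{p-1}$ in $B_s\setminus\overline{B_r}$, $\varphi=0$ on $\partial B_r$, and $\varphi\le M$ on $\partial B_s$, then
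\begin{equation}\label{eq:cone}
\varphi(x)\le M+K(s-|x|)\quad\text{for } r\le|x|\le s.
\end{equation}

The next two lemmas are standard.

\begin{lemma}\label{lem:local}
Let $\varphi$ be a first eigenfunction in a bounded domain $G$ with $\lambda_1(G)=\Lambda$, and let $d\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] If $B(x,d)\subset G$, then $|\nabla\log\varphi(x)|\le C(p,\Lambda)/d$.
\item[\rm(ii)] For every $x\in\R^2$ and $\beta>0$,
$$
\sup_{B(x,d)}\varphi+d^{1-2/p}[\varphi]_{C^{0,1-2/p}(B(x,d))}\le C(p,\Lambda,\beta)\Bigl(d^{-2}\int_{B(x,2d)}\varphi^\beta\,dy\Bigr)^{1/\beta}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is a combination of the Harnack inequality \cite{Trudinger} and the interior gradient estimate \cite{Tolksdorf}. As for (ii), $\zeta^p\varphi$ is an admissible test function for any cut-off function $\zeta$. Hence the Caccioppoli inequality holds in every disc, whether or not it lies in $G$. The Morrey inequality then gives (ii) for $\beta=p$, and the usual iteration on concentric discs lowers the exponent, see, e.g., \cite[Chapter~3]{MZ}.
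\end{proof}

\begin{lemma}[see \cite{AH,PTT}]\label{lem:picone}
Let $\varphi$ be a first eigenfunction in a bounded domain $G$. Let $w\in\Wo(G)$, $w\ge0$, and $v:=w/\varphi$. Then
$$
\int_G\varphi^p\bigl(|\nabla\log\varphi|^{p-2}|\nabla v^{p/2}|^2+|\nabla v|^p\bigr)\,dx\le C(p)\int_G\bigl(|\nabla w|^p-\lambda_1(G)w^p\bigr)\,dx.
$$
\end{lemma}
\begin{proof}
By density and the Fatou lemma, we may assume that $w\in C_c^\infty(G)$. Put $a=v\nabla\varphi$ and $b=\varphi\nabla v$, so that $\nabla w=a+b$. Testing the equation for $\varphi$ with $v^p\varphi$, we get
$$
\int_G\bigl(|\nabla w|^p-\lambda_1(G)w^p\bigr)\,dx=\int_G\bigl(|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b\bigr)\,dx.
$$
By the Taylor formula, the last integrand is at least
$$
p|b|^2\int_0^1(1-t)|a+tb|^{p-2}\,dt\ge c(p)\bigl(|a|^{p-2}|b|^2+|b|^p\bigr),
$$
and the claim follows.
\end{proof}

Our last auxiliary result is needed only to reach $p\le3$, and it may be skipped by a reader interested in $p>3$. Its analogue for $p=2$ is false. It is a version of the phenomenon discovered by Wolff \cite{Wolff} and developed in \cite{LMW,ALV}. Since we have to allow a right-hand side, we give a direct proof by barriers.

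\begin{lemma}\label{lem:wolff}
Let $r\in(0,1)$, $K\ge3$, $\sigma>0$, and $\eta\in(0,1-r)$. There exists a finite union of closed arcs $\Gamma\subset\partial B_1$ of length $|\Gamma|\le\sigma$ with the following property. If $\varphi\in W^{1,3}(B_1\setminus\overline{B_r})$ satisfies
\begin{equation}\label{eq:class}
\varphi\le K\ \text{ and }-\Delta_3\varphi\le K^2\ \text{ in }B_1\setminus\overline{B_r},\qquad\varphi=0\ \text{ on }\partial B_r,\qquad\varphi\le1\ \text{ on }\Gamma,
\end{equation}
then $\varphi\le3+K\eta$ on $\partial B_{1-\eta}$.
\end{lemma}
\begin{proof}
We say that $\mathcal{P}(M,\tau)$ holds if for every $\eta\in(0,1-r)$ there is a finite union of closed arcs $\Gamma$ with $|\Gamma|\le\tau$ such that \eqref{eq:class} implies
$$
\varphi(x)\le M+K(1-|x|)\quad\text{for }r\le|x|\le1-\eta.
$$
Clearly, $\mathcal{P}(K,0)$ holds. We will find $C_K$, depending only on $K$, such that for all $M\ge3$, $\tau\ge0$, and $\delta\in(0,1/8)$,
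\begin{equation}\label{eq:step}
\mathcal{P}(M,\tau)\quad\Longrightarrow\quad\mathcal{P}\bigl(M-\tfrac12\delta^{3/4},\ \tau+C_K\delta\bigr).
\end{equation}
At most $2K\delta^{-3/4}$ applications of \eqref{eq:step} then give $\mathcal{P}(3,2KC_K\delta^{1/4})$, and the lemma follows by taking $\delta$ small.

In the half-plane $\{y=\varrho e^{\ii\theta}:\ \varrho>0,\ 0<\theta<\pi\}$, let $b(y):=\varrho^{-k}\sin\theta$. A direct computation gives
$$
|\nabla b|\,\Delta_3b=|\nabla b|^2\Delta b+\tfrac12\nabla b\cdot\nabla|\nabla b|^2=(k+1)\varrho^{-3k-4}\sin\theta\,\bigl((2k-1)k^2\sin^2\theta+(3k-2)\cos^2\theta\bigr).
$$
We take $k=3/4$, so that $\Delta_3b>0$. The set $U:=\{y:\ |y|>\delta,\ b(y)>1\}$ lies in $\{|y|<1,\ \mathrm{Im}\,y>\delta^{7/4}\}$. Since $b(\ii/4)>2$, there is an absolute constant $\kappa\in(0,1/8)$ such that $b>2$ in $B(\ii/4,\kappa)$. This disc is contained in $U$.

Assume $\mathcal{P}(M,\tau)$ and let $\eta$ be given. Fix $h>0$ so small that
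$$
h<\min\{\eta,\delta^{7/4}\},\quad Kh\le\tfrac12\delta^{3/4},\quad R:=K^3\delta h<\min\{\tfrac13,1-r\},\quad\delta^{3/2}h^{-3}\min_{\overline U}\Delta_3b\ge K^2.
$$
Take at most $4\pi/(\kappa h)$ equally spaced points $\xi_m\in\partial B_1$ with gaps at most $\kappa h$. The set $\Gamma'':=\partial B_1\cap\bigcup_m\overline{B(\xi_m,R)}$ has length at most $C_K\delta$, where $C_K:=4\pi^2K^3/\kappa$. Let $U_m$ be the image of $U$ under the similarity $y\mapsto x=\xi_m(1+\ii hy)$. Since $|x|^2=1-2h\,\mathrm{Im}\,y+h^2|y|^2$, we have
$$
\overline{U_m}\subset\{1-h\le|x|\le1-\eta'\},\qquad\eta':=\tfrac12h\delta^{7/4}.
$$
Let $\Gamma'$ be the set which $\mathcal{P}(M,\tau)$ provides for $\eta'$, and let $\varphi$ satisfy \eqref{eq:class} with $\Gamma:=\Gamma'\cup\Gamma''$. Then $\varphi\le M+Kh$ in every $\overline{U_m}$.

The function $\psi_1:=1+K(|x-\xi_m|/R)^{1/3}$ satisfies
$$
-\Delta_3\psi_1=\tfrac1{27}K^2R^{-2/3}|x-\xi_m|^{-7/3}\ge K^2\quad\text{in }B_1\cap B(\xi_m,R),
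$$
and $\varphi\le\psi_1$ on the boundary of this set. By comparison, $\varphi\le2$ at the points of $B_1$ where $|x-\xi_m|\le\delta h$.

Next, $\psi_2(x):=M+Kh-\delta^{3/4}(b(y)-1)$ satisfies $-\Delta_3\psi_2\ge K^2$ in $U_m$. On the part of $\partial U_m$ where $b=1$ we have $\psi_2=M+Kh\ge\varphi$. On the remaining part $|y|=\delta$, and there $\psi_2\ge M-1\ge2\ge\varphi$. Hence $\varphi\le\psi_2$ in $U_m$. In particular,
$$
\varphi\le M+Kh-\delta^{3/4}\le M-\tfrac12\delta^{3/4}\quad\text{in }B\bigl((1-h/4)\xi_m,\kappa h\bigr).
$$
These discs cover $\partial B_{1-h/4}$, so \eqref{eq:cone} yields \eqref{eq:step}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section $p\ge3$ is fixed. Smaller exponents will be reached in the last step. Since $\lambda_1(B_r)=r^{-p}\lambda_1(B_1)$, we can fix $r=r(p)<1$ so close to $1$ that
\begin{equation}\label{eq:r}
\Lambda:=\lambda_1(B_r)<\lambda_2(B_1)\qquad\text{and}\qquad\Lambda^{1/(p-1)}(1-r)\le\tfrac12.
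\end{equation}
We also fix $r<r_1<r_2<1$. The letters $c,C$ denote positive constants which depend only on $p$ and on these radii.

Suppose that $\varphi\ge0$ satisfies $-\Delta_p\varphi\le\Lambda\varphi^{p-1}$ in $B_1\setminus\overline{B_r}$ and vanishes on $\partial B_r$. Applying \eqref{eq:cone} with $K=\Lambda^{1/(p-1)}\sup_{B_1\setminus\overline{B_r}}\varphi$ and using \eqref{eq:r}, we get
\begin{equation}\label{eq:max}
\varphi\le2\max_{\partial B_1}\varphi\quad\text{in }B_1\setminus\overline{B_r}.
\end{equation}
In particular, $\lambda_1(B_1\setminus\overline{B_r})>\Lambda$.

\medskip
Let us describe the idea informally. We attach to $B_1$ sectors of a small angle $\eps$, long enough to have $\lambda_1(\Omega\setminus\overline{B_r})=\Lambda$. The corresponding first eigenfunction $\varphi$ vanishes at the points of $\partial B_1$ which separate the sectors. Therefore $|\nabla\log\varphi|$ is of order $1/\eps$ in a ring of width $\eps$ lying \textit{inside} $B_1$. By Lemma~\ref{lem:picone}, a change of $|u^\pm|/\varphi$ by a unit amount along this ring costs energy of order $\eps^{2-p}\cdot\eps=\eps^{3-p}$. If $p>3$, this is too much for a second eigenfunction $u$. So if $u$ had a zero in the ring, both $u^+$ and $u^-$ would be small in the whole ring, which is incompatible with $\Lambda<\lambda_2(B_1)$. For $p=3$, Lemma~\ref{lem:wolff} supplies the missing large factor.

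\medskip
The \textbf{first step} is the construction of the domain. Let $n\ge3$, $\eps:=2\pi/n$, and $\ell=(\ell_1,\dots,\ell_n)\in[0,\infty)^n$, with indices understood modulo $n$. Define the \textit{comb}
$$
\Omega(\ell):=B_1\cup\bigcup_{j=1}^n\bigl\{e^{\eps(s+\ii t)}:\ 0\le s<\ell_j,\ j<t<j+1\bigr\},
$$
and put
$$
A(\ell):=\Omega(\ell)\setminus\overline{B_r},\qquad I_j:=\{e^{\ii\eps t}:\ j\le t\le j+1\}.
$$
Both $\Omega(\ell)$ and $A(\ell)$ are bounded domains, and $\Omega(\ell)$ is star-shaped. The endpoints of the arcs $I_j$ do not belong to $\Omega(\ell)$. We call a comb \textit{admissible} if $\lambda_1(A(\ell))=\Lambda$. Using first eigenfunctions of the disjoint sets $A(\ell)$ and $B_r$ in \eqref{eq:l2}, we see that an admissible comb satisfies
\begin{equation}\label{eq:upper}
\lambda_2(\Omega(\ell))\le\Lambda.
\end{equation}

\begin{lemma}\label{lem:tuning}
For any positive numbers $g_1,\dots,g_n$ there exist an admissible comb $\Omega(\ell)$ and a first eigenfunction $\varphi$ in $A(\ell)$ such that $\max_{I_j}\varphi=g_j$ for all $j$. If all $g_j$ are equal, then all $\ell_j$ can be taken equal.
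\end{lemma}
\begin{proof}
Let $\varphi_\ell$ be the first eigenfunction in $A(\ell)$ with $\|\varphi_\ell\|_p=1$. We first check that $\lambda_1(A(\ell))$ and $\varphi_\ell$ depend continuously on $\ell$, the latter in the uniform norm. Let $\ell^k\to\ell$. Every compact subset of $A(\ell)$ lies in $A(\ell^k)$ for large $k$, so $\limsup\lambda_1(A(\ell^k))\le\lambda_1(A(\ell))$. Hence any subsequence of $\varphi_{\ell^k}$ has a further subsequence which converges weakly in $W^{1,p}(\R^2)$ and uniformly to some $\psi$. Each point outside $A(\ell)$ is a limit of points outside $A(\ell^k)$, so $\psi\in\Wo(A(\ell))$ by \eqref{eq:W0}. Weak lower semicontinuity and simplicity give $\psi=\varphi_\ell$ and the convergence of the eigenvalues.

Let $\Sigma:=\{\omega\in[0,1]^n:\ \sum_j\omega_j=1\}$. For $\omega\in\Sigma$, the function $\tau\mapsto\lambda_1(A(\tau\omega))$ is strictly decreasing by \eqref{eq:mono}. It exceeds $\Lambda$ at $\tau=0$. It tends to $0$ as $\tau\to\infty$, because an infinite sector contains arbitrarily large discs. Hence it equals $\Lambda$ at a unique $\tau(\omega)>0$, which depends continuously on $\omega$.

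The functions $m_j(\omega):=\max_{I_j}\varphi_{\tau(\omega)\omega}$ are continuous, and $m_j(\omega)=0$ if and only if $\omega_j=0$. Thus $(m_1,\dots,m_n)/\sum_jm_j$ is a continuous map of the simplex $\Sigma$ which sends each face into itself. Its linear homotopy to the identity preserves the boundary of $\Sigma$, so the map has degree one and is onto. We choose $\omega$ for which $(m_j(\omega))$ is proportional to $(g_j)$ and multiply the eigenfunction by a constant. If all $g_j$ are equal, the barycentre of $\Sigma$ is such an $\omega$, by symmetry and simplicity.
\end{proof}

\begin{remark}
Coupling a disc to an outer region through many small openings is the idea of \cite{HHN}, where the outer region is a connected annulus. In \cite{CLZ}, three exterior domains are tuned by a degree argument for a different purpose.
\end{remark}

\begin{lemma}\label{lem:choice}
For every $\gamma\in(0,1-r_2)$ there exist an admissible comb $\Omega(\ell)$, a first eigenfunction $\varphi$ in $A(\ell)$, and a number $\eta$ with $2\eps<\eta<\gamma$ such that
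\begin{equation}\label{eq:choice}
g_j:=\max_{I_j}\varphi\ge1\ \text{ for all }j,\qquad\varphi\le4\ \text{ on }\partial B_{1-\eta},\qquad\eps^{p-2}\sum_{j=1}^ng_j^{-p}\le\gamma.
\end{equation}
If $p>3$, then any sufficiently large $n$ can be used, with all $\ell_j$ equal.
\end{lemma}
\begin{proof}
If $p>3$, we take $\eta=\gamma/2$ and apply Lemma~\ref{lem:tuning} with $g_j=1$. Then $\varphi\le2$ in $B_1$ by \eqref{eq:max}, and $\eps^{p-2}\sum_jg_j^{-p}=2\pi\eps^{p-3}\to0$ as $n\to\infty$.

Let $p=3$. Choose $T\ge2$ with $2\pi T^{-3}\le\gamma/2$, and put
$$
K:=2T\max\{1,\Lambda^{1/2}\},\qquad\eta:=\min\{\gamma/2,1/K\},\qquad\sigma:=\gamma/4.
$$
Let $\Gamma$ be given by Lemma~\ref{lem:wolff}. Take $n$ so large that $2\eps<\eta$ and the arcs $I_j$ which meet $\Gamma$ have total length at most $\gamma/2$. Apply Lemma~\ref{lem:tuning} with $g_j=1$ for these arcs and $g_j=T$ for the others. Then
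$$
\eps\sum_jg_j^{-3}\le\gamma/2+2\pi T^{-3}\le\gamma.
$$
By \eqref{eq:max}, $\varphi\le2T$ in $B_1$. Hence $\varphi$ satisfies \eqref{eq:class}, and $\varphi\le3+K\eta\le4$ on $\partial B_{1-\eta}$.
\end{proof}

\medskip
In the \textbf{second step} we study second eigenfunctions in these combs. We begin with the behaviour of $\varphi$ near $\partial B_1$. Write $z=s+\ii t=(s,t)$ and
$$
\Phi(z):=\varphi(e^{\eps z}),\qquad Q_j:=[-2,-1]\times[j,j+1],\qquad P_j:=Q_j\cup Q_{j+1}.
$$
For a function $h$ on $Q_j$, we denote by $\mu_j(h)$ any of its medians. That is, both $\{h\ge\mu_j(h)\}$ and $\{h\le\mu_j(h)\}$ occupy at least half of the unit square $Q_j$.

\begin{lemma}\label{lem:cell}
There exist $C$ and $\eps_0>0$ such that the following holds for every admissible comb with $\eps\le\eps_0$, every first eigenfunction $\varphi$ in $A(\ell)$, and every $j$:
\begin{gather}
\max_{I_j}\varphi\le C\min_{P_j}\Phi,\label{eq:carleson}\\
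|\mu_j(h)-\mu_{j+1}(h)|^2\le C\int_{P_j}|\nabla\log\Phi|^{p-2}|\nabla h|^2\,ds\,dt\quad\text{for all Lipschitz }h:P_j\to\R.\label{eq:poincare}
\end{gather}
\end{lemma}
\begin{proof}
After a rotation and a normalization, we may assume that $j=0$ and $\Phi(-1,0)=1$. The preimage of $\Omega(\ell)$ under $z\mapsto e^{\eps z}$ is
$$
G:=\{s<0\}\cup\bigcup_{m\in\mathbb{Z}}(-\infty,\ell_m)\times(m,m+1).
$$
Put $d(z):=\min\{1,\dist(z,\partial G)\}$. If $\eps$ is small, $z\in G$, and $|s|\le4$, then $A(\ell)$ contains the disc $B(e^{\eps z},\eps d(z)/2)$. By Lemma~\ref{lem:local}(i),
\begin{equation}\label{eq:loggrad}
|\nabla\log\Phi(z)|\le C/d(z)\quad\text{for }z\in G,\ |s|\le4.
\end{equation}
In particular, $\Phi\ge c$ in $P_0$, since $d=1$ for $s\le-1$.

Let $z\in G\cap[-3,3]^2$ with $t\in[m,m+1]$. Consider the path $z(\tau)=(s-\tau,t(\tau))$, where $t(\tau)$ moves from $t$ to $m+1/2$ with unit speed and then stays there. The point $z(\tau)$ is at distance at least $\min\{\tau,1/2\}$ from the complement of $(-\infty,\ell_m)\times(m,m+1)$. Also, $d(z(\tau))\ge d(z)-\sqrt2\tau$. Hence $d(z(\tau))\ge c\min\{d(z)+\tau,1\}$. We integrate \eqref{eq:loggrad} along this path until it reaches the line $s=-4$, and then along a segment to $(-1,0)$. This gives $\Phi(z)\le Cd(z)^{-C}$.

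The set $\partial G\cap[-4,4]^2$ is covered by the lines $t=m$ and $s=\ell_m$ with $|m|\le5$. So the integral of $d^{-1/2}$ over $G\cap[-3,3]^2$ is bounded by an absolute constant, and $\int_{[-3,3]^2}\Phi^\beta\le C$ for some $\beta>0$ independent of the comb. Lemma~\ref{lem:local}(ii), applied in discs of radius $\eps/10$, now yields
\begin{equation}\label{eq:holder}
\|\Phi\|_{C^{0,1-2/p}([-2,2]^2)}\le C.
\end{equation}
Since $I_0$ corresponds to $\{0\}\times[0,1]$, we obtain \eqref{eq:carleson}. (This is a familiar way of proving Carleson-type estimates, cf.\ \cite{AS}.)

Suppose that \eqref{eq:poincare} fails for every choice of $C$ and $\eps_0$. Then there are admissible combs with $\eps_k\to0$, functions $\Phi_k$ normalized as above, and functions $h_k$ such that
\begin{equation}\label{eq:bad}
|\mu_0(h_k)-\mu_1(h_k)|=1,\qquad\int_{P_0}|\nabla\log\Phi_k|^{p-2}|\nabla h_k|^2\,ds\,dt\to0.
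\end{equation}
We have $\Phi_k(z)=\psi_k((e^{\eps_kz}-1)/\eps_k)$, where $\psi_k(y):=\varphi_k(1+\eps_ky)$ solves $-\Delta_p\psi_k=\Lambda\eps_k^p\psi_k^{p-1}$ in the set where it is positive. The maps $(e^{\eps_kz}-1)/\eps_k$ converge to the identity in $C^1_{\rm loc}$. By \eqref{eq:loggrad} and the interior $C^{1,\alpha}$-estimates \cite{Tolksdorf}, a subsequence of $\Phi_k$ converges in $C^1_{\rm loc}((-3,0)\times(-3,3))$ to a positive $p$-harmonic function $\Phi_\infty$ with $\Phi_\infty(-1,0)=1$. Since $\Phi_k(0,0)=0$, we deduce from \eqref{eq:holder} that $\Phi_\infty(z)\to0$ as $z\to0$. Thus $\Phi_\infty$ is not constant.

Critical points of a nonconstant $p$-harmonic function in a planar domain are isolated \cite[Corollary~1]{Manfredi}. Hence there is a connected Lipschitz open set $U\subset P_0$ with $|P_0\setminus U|\le1/4$ such that $\nabla\Phi_\infty\ne0$ in $\overline U$. For large $k$, the weights in \eqref{eq:bad} are uniformly bounded away from zero in $U$. The Poincar\'e inequality gives constants $a_k$ with $\|h_k-a_k\|_{L^2(U)}\to0$. For $m=0,1$, each of the sets $\{h_k\ge\mu_m(h_k)\}$ and $\{h_k\le\mu_m(h_k)\}$ meets $U$ in a set of measure at least $1/4$. Therefore $|\mu_m(h_k)-a_k|\le2\|h_k-a_k\|_{L^2(U)}\to0$, which contradicts \eqref{eq:bad}.
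\end{proof}

\begin{lemma}\label{lem:main}
Let $\gamma>0$ be sufficiently small, depending only on $p$, and let $\Omega=\Omega(\ell)$ be a comb as in Lemma~\ref{lem:choice}. Put $D:=B_{e^{-\eps}}$. Then every second eigenfunction $u$ in $\Omega$ takes both signs in $D$ and has no zeros in $\Omega\setminus D$.
\end{lemma}
\begin{proof}
We assume that $\gamma\le\eps_0$. Note that $r_2<1-\eta<e^{-2\eps}$. By \eqref{eq:upper}, $J(u^\pm)=\lambda_2(\Omega)\le\Lambda$, whereas $\lambda_1(\Omega\setminus\overline{B_{r_2}})>\Lambda$ by \eqref{eq:mono}. So neither $u^+$ nor $u^-$ vanishes identically in $B_{r_2}$, which proves the first claim.

Let $w$ be either of the functions $|u^+|$, $|u^-|$, multiplied by a positive constant so that
\begin{equation}\label{eq:norm}
\int_{B_{r_2}}w^p\,dx=1.
\end{equation}
Testing the equation with $\zeta^pw$, where $\zeta$ is a cut-off function supported in $B_{r_2}$, we get $\int_{B_{r_1}}|\nabla w|^p\,dx\le C$. Fix a smooth function $\chi:\R^2\to[0,1]$ with $\chi=0$ in $B_r$ and $\chi=1$ outside $B_{r_1}$. Then $\chi w\in\Wo(A(\ell))$, and this function differs from $w$ only in $B_{r_1}$. Hence
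$$
\int\bigl(|\nabla(\chi w)|^p-\Lambda(\chi w)^p\bigr)\,dx\le\int\bigl(|\nabla w|^p-\Lambda w^p\bigr)\,dx+C\le C.
$$
By Lemma~\ref{lem:picone}, the quotient $v:=w/\varphi$, which is locally Lipschitz in $A(\ell)$, satisfies
\begin{equation}\label{eq:energy}
\int_{\Omega\setminus B_{r_1}}\varphi^p\bigl(|\nabla\log\varphi|^{p-2}|\nabla v^{p/2}|^2+|\nabla v|^p\bigr)\,dx\le C.
\end{equation}

Put $V(z):=v(e^{\eps z})$ and
$$
e_j:=\int_{P_j}\bigl(|\nabla\log\Phi|^{p-2}|\nabla V^{p/2}|^2+|\nabla V|^p\bigr)\,ds\,dt.
$$
The images of $P_1,\dots,P_n$ cover the ring $\{e^{-2\eps}\le|x|\le e^{-\eps}\}$ twice. Changing variables in \eqref{eq:energy} and using \eqref{eq:carleson}, we obtain $\eps^{2-p}\sum_jg_j^pe_j\le C$. The Cauchy--Schwarz inequality and \eqref{eq:choice} give
\begin{equation}\label{eq:sum}
\sum_{j=1}^ne_j^{1/2}\le\Bigl(\eps^{2-p}\sum_{j=1}^ng_j^pe_j\Bigr)^{1/2}\Bigl(\eps^{p-2}\sum_{j=1}^ng_j^{-p}\Bigr)^{1/2}\le C\gamma^{1/2}.
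\end{equation}
In particular, $e_j\le C\gamma$, and by the Morrey inequality
\begin{equation}\label{eq:osc}
\max_{Q_j}V-\min_{Q_j}V\le C\gamma^{1/p}\quad\text{for all }j.
\end{equation}

Assume now that $u$ has a zero on $\partial D$. Then, for both choices of $w$, the function $V$ vanishes at a point of some $Q_m$. By \eqref{eq:osc}, $\mu_m(V^{p/2})\le C\gamma^{1/2}$. By \eqref{eq:poincare} and \eqref{eq:sum},
$$
\mu_j(V^{p/2})\le\mu_m(V^{p/2})+C\sum_{k=1}^ne_k^{1/2}\le C\gamma^{1/2}\quad\text{for all }j.
$$
Using \eqref{eq:osc} once more, we conclude that
\begin{equation}\label{eq:small}
v\le C\gamma^{1/p}\quad\text{on }\partial D.
\end{equation}

Next we transfer this bound to the circle $\partial B_{1-\eta}$, where $\varphi$ is bounded from above. From \eqref{eq:carleson} and $g_j\ge1$ we have $\varphi\ge c$ on $\partial D$. Comparison with the $p$-harmonic function $c(|x|^\alpha-r^\alpha)$, $\alpha=\frac{p-2}{p-1}$, shows that $\varphi\ge c$ in $D\setminus B_{r_1}$, with a smaller $c$. Thus \eqref{eq:energy} implies $\int_{D\setminus B_{r_1}}|\nabla v|^p\,dx\le C$. The Morrey inequality in this annulus, \eqref{eq:small}, and \eqref{eq:choice} yield
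$$
w\le4v\le\delta:=C\bigl(\gamma^{1/p}+\gamma^{1-2/p}\bigr)\quad\text{on }\partial B_{1-\eta}.
$$

Let $\widehat w:=(w-\delta)^+$ in $B_{1-\eta}$ and $\widehat w:=0$ elsewhere. Then $\widehat w\in\Wo(B_1)$. By \eqref{eq:norm}, $L:=\|w\|_{L^p(B_{1-\eta})}\ge1$, and so $\|\widehat w\|_p\ge(1-\pi^{1/p}\delta)L>0$ for small $\gamma$. Testing the equation for $u$ with $\widehat w$, we find
$$
\int|\nabla\widehat w|^p\,dx=\lambda_2(\Omega)\int w^{p-1}\widehat w\,dx\le\Lambda L^{p-1}\|\widehat w\|_p.
$$
Consequently, by \eqref{eq:r},
$$
J(\widehat w)\le\Lambda(1-\pi^{1/p}\delta)^{1-p}<\lambda_2(B_1)
$$
if $\gamma$ is small enough. The two choices of $w$ produce two such functions in $\Wo(B_1)$, and their product is zero. This contradicts \eqref{eq:l2} for $B_1$.

Thus $u$ has no zeros on $\partial D$, say $u>0$ there. The restriction of $u^-$ to $\Omega\setminus\overline D$ belongs to $\Wo(\Omega\setminus\overline D)$. If it were nontrivial, its Rayleigh quotient would be $\lambda_2(\Omega)\le\Lambda$, which \eqref{eq:mono} excludes. So $u\ge0$ in the connected set $\Omega\setminus\overline D$, and $u>0$ there by the strong maximum principle \cite{Vazquez}.
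\end{proof}

A comb with equal $\ell_j>0$ is a disc with $n$ radial slits. Hence Lemmas~\ref{lem:choice} and~\ref{lem:main} prove Theorem~\ref{thm:2}.

\medskip
The \textbf{third step} is a perturbation argument, in the spirit of \cite{GP}. Fix $\Omega$ and $D$ as in Lemma~\ref{lem:main}. In polar coordinates, $\Omega=\{\varrho<R(\theta)\}$ with a bounded lower semicontinuous function $R\ge1$. Such a function is the pointwise limit of a strictly increasing sequence of positive continuous functions. By uniform approximation, it is also the limit of an increasing sequence of positive trigonometric polynomials $R_k$. The domains $\Omega_k:=\{\varrho<R_k(\theta)\}$ are strictly star-shaped, have real-analytic boundaries, and exhaust $\Omega$.

\begin{lemma}\label{lem:stab}
There exists $k\ge2$ with the following property. Let $p-1/k<\tilde p\le q<p+1/k$. Let $u$ be a second eigenfunction of the $\tilde p$-Laplacian in $\Omega_k$ if $q=\tilde p$, and a least energy nodal solution of $-\Delta_{\tilde p}u=|u|^{q-2}u$ in $\Omega_k$ if $q>\tilde p$. Then $\dist(\mathcal{Z}(u),\partial\Omega_k)>0$.
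\end{lemma}
\begin{proof}
Suppose that for each $k$ the conclusion fails for some exponents $p_k\le q_k$ and a solution $u_k$. Put $S_k(v):=\|\nabla v\|_{p_k}/\|v\|_{q_k}$. We claim that
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}S_k(u_k^\pm)\le\lambda_2(\Omega)^{1/p},
\end{equation}
where $\lambda_2(\Omega)$, like $J$ below, corresponds to the exponent $p$.

Let $\kappa>0$. Approximating the two parts of a second eigenfunction in $\Omega$, we find nonnegative $\psi_1,\psi_2\in C_c^\infty(\Omega)$ with disjoint supports and $J(\psi_i)\le\lambda_2(\Omega)+\kappa$. For large $k$ they are supported in $\Omega_k$. If $q_k=p_k$, then $S_k(u_k^\pm)\le\max_iS_k(\psi_i)$ by \eqref{eq:l2}. If $q_k>p_k$, put $m_k:=p_kq_k/(q_k-p_k)$. On the nodal Nehari set,
$$
E[v]=m_k^{-1}\bigl(S_k(v^+)^{m_k}+S_k(v^-)^{m_k}\bigr).
$$
This set contains $t_1\psi_1-t_2\psi_2$ for suitable $t_1,t_2>0$, so $S_k(u_k^\pm)\le2^{1/m_k}\max_iS_k(\psi_i)$. Since $1/m_k\to0$, $S_k(\psi_i)\to J(\psi_i)^{1/p}$, and $\kappa$ is arbitrary, \eqref{eq:limsup} follows.

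By \eqref{eq:limsup}, the functions $u_k^\pm/\|u_k^\pm\|_{q_k}$ are eventually bounded in $W^{1,s}(\R^2)$ for every $s\in(2,p)$. Along a subsequence they converge uniformly to functions $w^+\ge0$ and $w^-\le0$, which vanish outside $\Omega$ and satisfy $w^+w^-=0$ and $\|w^\pm\|_p=1$. The H\"older inequality and lower semicontinuity give
$$
\|\nabla w^\pm\|_s\le|\Omega|^{1/s-1/p}\lambda_2(\Omega)^{1/p}.
$$
Letting $s\to p$ and using \eqref{eq:W0}, we see that $w^++w^-$ is a minimizer in \eqref{eq:l2}. For any such minimizer there are $\alpha,\beta>0$ such that $\alpha w^++\beta w^-$ is a second eigenfunction, see \cite[Section~1]{BK} and \cite[Lemma~1.1]{Bobkov}.

By Lemma~\ref{lem:main}, after changing the signs of all $u_k$ if necessary, $w^+>0$ on $\partial D$ and $w^-<0$ at some point of $D$. For large $k$ in the subsequence we therefore have $\overline D\subset\Omega_k$, $u_k>0$ on $\partial D$, and $u_k<0$ at a point of $D$. Since $u_k$ has exactly two nodal domains, the set $\{u_k<0\}$ is connected, and hence it lies in $D$. By the strong maximum principle, $u_k>0$ in the connected set $\Omega_k\setminus D$. Thus $\mathcal{Z}(u_k)\subset\overline D$, a contradiction.
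\end{proof}

For $p\ge3$, Theorem~\ref{thm:1} is Lemma~\ref{lem:stab} with $\tilde p=p$ and $q_0=p+1/k$. Finally, let $k$ be the number which this lemma provides for $p=3$. Then the single domain $\Omega_k$ serves all exponents in $(3-1/k,3)$, with $q_0=3+1/k$. Hence Theorem~\ref{thm:1} holds with $p_0=3-1/k$. \qed

\section{Discussion}\label{sec:disc}

The exponent $3$ enters the proof through the quantity $\eps^{p-2}\sum_jg_j^{-p}$ in \eqref{eq:choice}, which can be viewed as the electrical resistance of the ring $\{e^{-2\eps}\le|x|\le e^{-\eps}\}$. For the symmetric comb it tends to zero precisely when $p>3$. Theorem~\ref{thm:1} shows that $3$ is nevertheless not a threshold for the conjecture. Our value of $p_0$ comes from a compactness argument and is not explicit, and the exponents $p\in(1,p_0]\setminus\{2\}$ are not settled here. In view of \cite{CLZ}, it is natural to ask whether the conjecture holds in all simply connected planar domains for $p$ in a fixed neighbourhood of $2$.

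In the superlinear case we do not know whether the restriction $q<q_0$ can be removed. For a fixed $q>p$ and large $n$ one expects $u^+$ and $u^-$ to localize instead of occupying all the sectors, so a different geometry would probably be required.

\end{document}
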